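\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}
\newcommand{\half}{\tfrac12}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title[Negative moments of $\zeta'(\rho)$]{A short proof of the lower bounds for negative moments of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis and the simplicity of the zeros of $\zeta(s)$, we give a short proof, by classical complex analysis, of the lower bound of Gao and Zhao for the discrete $2k$-th moment of $\zeta'(\rho)$ for every real $k<0$. The proof also applies to short intervals.
\end{abstract}

\maketitle

\noindent {\bf Mathematics Subject Classification (2010)}: 11M06, 11M26 \newline

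\noindent {\bf Keywords}: discrete moments, lower bounds, negative moments, Riemann zeta function

\section{Introduction}

Let $\rho$ run over the nontrivial zeros of the Riemann zeta function $\zeta(s)$, and suppose that they are all simple. The distribution of $\zeta'(\rho)$ is measured by the moments
\begin{align*}
J_k(T)=\sum_{0<\Im(\rho)\le T}|\zeta'(\rho)|^{2k}, \qquad k\in\mathbb R .
\end{align*}
Those with $k<0$ are of arithmetic interest because the numbers $1/\zeta'(\rho)$ occur in the explicit formula for the partial sums of the M\"obius function (see \cite[Theorem 14.27]{ET}). \newline

A conjecture of S. M. Gonek \cite{Gonek} and D. Hejhal \cite{Hejhal} predicts that
\begin{align}
\label{conj}
J_k(T)\asymp T(\log T)^{(k+1)^2}.
\end{align}
The random matrix model of C. P. Hughes, J. P. Keating and N. O'Connell \cite{HKO} supports this for $k>-3/2$ and indicates that the upper bound may fail beyond that range. \newline

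The known lower bounds for $k<0$ assume the Riemann hypothesis (RH). Gonek \cite{Gonek} showed that $J_{-1}(T)\gg T$, and M. B. Milinovich and N. Ng \cite{MN} made the constant explicit. W. Heap, J. Li and J. Zhao \cite{HLZ} obtained the lower bound in \eqref{conj} for rational $k<0$ by evaluating a twisted second moment of $\zeta'(\rho)$. They report that the case $k=-1/2$ was found independently by Milinovich, Ng and K. Soundararajan. Finally, P. Gao and L. Zhao \cite{GZ} reached all real $k<0$. Their proof combines the principle of W. Heap and K. Soundararajan \cite{HS} with the Landau--Gonek formula and with the method of A. J. Harper \cite{Harper}, as adapted to sums over zeros by S. Kirila \cite{Kirila}. \newline

The purpose of this paper is to prove the theorem of Gao and Zhao without any of these tools. A version for short intervals takes no extra work, so we include it.

\begin{theorem}
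\label{main}
Assume RH and that all zeros of $\zeta(s)$ are simple. Let $k<0$ and $0<\theta\le1$. Then for large $T$ and $T^\theta\le H\le T$,
\begin{align}
\label{short}
J_k(T+H)-J_k(T)\gg_{k,\theta}H(\log T)^{(k+1)^2}.
\end{align}
In particular, for large $T$,
\begin{align}
\label{long}
J_k(T)\gg_k T(\log T)^{(k+1)^2}.
\end{align}
\end{theorem}

Our approach evaluates no mean value over the zeros. We prove instead a pointwise inequality, Proposition \ref{pointwise}, which says that $1/\zeta(s)$ can be large on the line $\Re(s)=1/2+2/\log T$ only if it has a large residue nearby. Integrating this inequality bounds the discrete moment from below by the mean square of $\zeta(s)^k$ on that line. On RH, $\zeta(s)^k$ is holomorphic there whether or not $k$ is rational, and one contour shift gives the required lower bound for its mean square. \newline

Several of the ideas are borrowed. For long intervals, the lower bound for the mean square is due to Gonek \cite{Gonek}, who studied the continuous and the discrete negative moments side by side. We prove it in full, by the argument that J. B. Conrey and A. Ghosh \cite{CG} gave for positive moments. Summing the residues of $1/\zeta(s)$ between well-chosen heights is classical, and is used for $k=-1$ in \cite{MN}. The Hadamard product is used to compare nearby values of $|\zeta(s)|$ in \cite{Sound} and \cite{Kirila}. What appears to be new is Proposition \ref{pointwise} and the resulting passage from continuous to discrete moments for every $k<0$.

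\section{Preliminaries}

We assume RH from now on and write $\rho=\half+i\gamma$. The letter $p$ always denotes a prime. By the functional equation and Stirling's formula,
\begin{align}
\label{FE}
|\zeta(\sigma+it)|\asymp t^{1/2-\sigma}|\zeta(1-\sigma+it)|, \qquad -1\le\sigma\le2,\quad t\ge2 .
\end{align}
Together with the Euler product, this gives
\begin{align}
\label{edges}
\frac1{\zeta(2+it)}\ll1, \qquad \frac1{\zeta(-1+it)}\ll t^{-3/2}, \qquad t\ge2 .
\end{align}

Our contours will cross the critical strip at heights supplied by the following classical result.

\begin{lemma}
\label{heights}
There is an absolute constant $A$ such that, for every large $V$, the interval $[V,V+1]$ contains a number $t$ for which
\begin{align*}
\frac1{\zeta(\sigma+it)}\ll\exp\Big(\frac{A\log t}{\log\log t}\Big)
\end{align*}
uniformly for $-1\le\sigma\le2$.
\end{lemma}

For $1/2\le\sigma\le2$ this is \cite[Theorem 14.16]{ET}, and the remaining range follows from \eqref{FE}. \newline

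For large $T$ and real $t$, we put
\begin{align*}
\delta=\frac1{\log T}, \qquad u_\gamma(t)=\frac{\delta^2}{\delta^2+(t-\gamma)^2}, \qquad U(t)=\sum_\gamma u_\gamma(t),
\end{align*}
where the sum is over all nontrivial zeros. Thus $0<u_\gamma(t)\le1$, and $U(t)$ is a smoothed count of the ordinates within distance $\delta$ of $t$. The next lemma shows that $|\zeta|$ grows quickly to the right of a cluster of zeros.

\begin{lemma}
\label{shift}
Let $T\le t\le2T$ and $s=\half+\delta+it$. Then
\begin{align*}
|\zeta(s+\delta)|\gg\big(1+U(t)\big)|\zeta(s)| .
\end{align*}
\end{lemma}

\begin{proof}
Let $G(w)=\half w(w-1)\pi^{-w/2}\Gamma(w/2)$ and $\xi(w)=G(w)\zeta(w)$. We have the Hadamard product $\xi(w)=\xi(0)\prod_\rho(1-w/\rho)$, in which conjugate zeros are taken together (see \cite[Chapter 12]{Da}). Since $1+3u\ge(1+u)^2$ for $0\le u\le1$,
\begin{align*}
\Big|\frac{\xi(s+\delta)}{\xi(s)}\Big|^2
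=\prod_\gamma\frac{4\delta^2+(t-\gamma)^2}{\delta^2+(t-\gamma)^2}
&=\prod_\gamma\big(1+3u_\gamma(t)\big)\\
&\ge\prod_\gamma\big(1+u_\gamma(t)\big)^2\ge\big(1+U(t)\big)^2 .
\end{align*}
Stirling's formula gives $G'/G\ll\log T$ on the segment from $s$ to $s+\delta$. Hence $|G(s+\delta)|\asymp|G(s)|$, and the lemma follows.
\end{proof}

On RH, the branch of $\log\zeta(s)$ given by the Euler product extends holomorphically to the region $\Re(s)>1/2$, $\Im(s)>0$. We set $\zeta(s)^k=\exp(k\log\zeta(s))$ there. For $\Re(s)>1$ we have the absolutely convergent series $\zeta(s)^k=\sum_nd_k(n)n^{-s}$, where $d_k$ is real and multiplicative and $d_k(p)=k$. The following estimate is standard.

\begin{lemma}
\label{divisor}
For $k<0$ and large $y$,
\begin{align*}
\sum_{n\le y}\frac{d_k(n)^2}{n}\gg_k(\log y)^{k^2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $x=y^{1/(4k^2)}$, $P=\prod_{p\le x}p$ and
\begin{align*}
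Q=\sum_{n\mid P}\frac{d_k(n)^2}{n}=\prod_{p\le x}\Big(1+\frac{k^2}p\Big).
\end{align*}
Mertens' estimates $\sum_{p\le x}1/p=\log\log x+O(1)$ and $\sum_{p\le x}(\log p)/p=\log x+O(1)$ show that $Q\gg_k(\log y)^{k^2}$ and that, for large $y$,
\begin{align*}
\sum_{n\le y}\frac{d_k(n)^2}{n}\ge\sum_{n\mid P}\frac{d_k(n)^2}{n}\Big(1-\frac{\log n}{\log y}\Big)
=Q\Big(1-\frac1{\log y}\sum_{p\le x}\frac{k^2\log p}{p+k^2}\Big)\ge\frac Q2 .
\end{align*}
This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The lower bound principle}

Let $k$, $\theta$, $T$ and $H$ be as in the theorem. From here on, implied constants may depend on $k$ and $\theta$, but not on $T$, $H$, $t$ or $\rho$. By Lemma \ref{heights}, we can choose
\begin{align*}
T_j\in\Big[T+\frac{jH}5,\ T+\frac{jH}5+1\Big], \qquad 1\le j\le4,
\end{align*}
such that, for every $\varepsilon>0$,
\begin{align}
\label{good}
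\frac1{\zeta(\sigma+iT_j)}\ll_\varepsilon T^\varepsilon, \qquad -1\le\sigma\le2 .
\end{align}
These four heights lie in $(T,T+H)$ and satisfy $T_{j+1}-T_j\asymp H$. The theorem rests on two estimates for $|\zeta(\half+2\delta+it)|^{2k}$, one from below on average and one from above at each point.

\begin{proposition}
\label{mean}
We have
\begin{align*}
\int_{T_2}^{T_3}|\zeta(\half+2\delta+it)|^{2k}\dif t\gg H(\log T)^{k^2}.
\end{align*}
\end{proposition}

\begin{proposition}
\label{pointwise}
For $T_2\le t\le T_3$, we have
\begin{align*}
|\zeta(\half+2\delta+it)|^{2k}\ll1+\sum_{T<\gamma\le T+H}|\delta\zeta'(\rho)|^{2k}u_\gamma(t).
\end{align*}
\end{proposition}

Indeed, we integrate the second estimate over $[T_2,T_3]$ and compare it with the first. As $\int_{\mathbb R}u_\gamma(t)\dif t=\pi\delta$, we get
\begin{align*}
H(\log T)^{k^2}\ll H+(\log T)^{-2k-1}\sum_{T<\gamma\le T+H}|\zeta'(\rho)|^{2k}.
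\end{align*}
Since $k^2>0$, the term $H$ on the right may be dropped for large $T$, and \eqref{short} follows. Applying \eqref{short} with $\theta=1$ and with both $T$ and $H$ replaced by $T/2$, we obtain \eqref{long}. \newline

It remains to prove the two propositions.

\section{Proof of Proposition \ref{mean}}

Let $\sigma_0=\half+2\delta$ and $y=H^{1/5}$, and define
\begin{align*}
B(s)=\sum_{n\le y}d_k(n)n^{s-2\sigma_0}, \qquad S=(T_3-T_2)\sum_{n\le y}\frac{d_k(n)^2}{n^{2\sigma_0}} .
\end{align*}
Since $n^{4\delta}\le e^4$ for $n\le y$ and $\log y\gg\log T$, Lemma \ref{divisor} gives
\begin{align}
\label{Sbound}
S\gg H(\log T)^{k^2}.
\end{align}

Two crude bounds suffice for all the error terms. First, the convergence of $\sum_n|d_k(n)|n^{-2}$ implies that
\begin{align}
\label{crude}
\sum_{n\le y}|d_k(n)|n^{-1/2}\ll y^{3/2}, \qquad \sum_{n\le y}|d_k(n)|n\ll y^3 .
\end{align}
Second, if $l\ne n$ are positive integers and $n\le y$, then $|\log(n/l)|\ge1/(2y)$, so that
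\begin{align}
\label{offdiag}
\int_{T_2}^{T_3}(n/l)^{it}\dif t\ll y .
\end{align}
Expanding the square and applying these bounds, we find that
\begin{align}
\label{Bsquare}
\int_{T_2}^{T_3}|B(\sigma_0+it)|^2\dif t=S+O(y^4).
\end{align}

Next, we apply Cauchy's theorem to $\zeta(s)^kB(s)$ on the rectangle $\sigma_0\le\Re(s)\le2$, $T_2\le\Im(s)\le T_3$. On the horizontal sides, $B(s)\ll y^3$ by \eqref{crude}, and $\zeta(s)^k\ll y$ by \eqref{good} with $\varepsilon=\theta/(5|k|)$. On the line $\Re(s)=2$ we expand $\zeta(s)^k$ into its Dirichlet series. This yields
\begin{align}
\label{cross}
\begin{split}
\int_{T_2}^{T_3}\zeta(\sigma_0+it)^k&B(\sigma_0+it)\dif t\\
&=\sum_{l\ge1}\frac{d_k(l)}{l^2}\sum_{n\le y}d_k(n)n^{2-2\sigma_0}\int_{T_2}^{T_3}(n/l)^{it}\dif t+O(y^4)\\
&=S+O(y^4),
\end{split}
\end{align}
since the terms with $l=n$ sum to $S$, while the others contribute $O(y^4)$ by \eqref{crude} and \eqref{offdiag}. \newline

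As $|a|^2\ge2\Re(ab)-|b|^2$ for all complex $a$ and $b$, we deduce from \eqref{Bsquare} and \eqref{cross} that
\begin{align*}
\int_{T_2}^{T_3}|\zeta(\sigma_0+it)|^{2k}\dif t\ge S+O(H^{4/5}).
\end{align*}
In view of \eqref{Sbound}, this proves Proposition \ref{mean}.

\section{Proof of Proposition \ref{pointwise}}

Let $m$ be the least integer with $m\theta\ge1$ and $2m|k|\ge1$. We put $r=2m+1$ and
\begin{align*}
K(z)=\Big(\frac{1-T^{-z/r}}{(z/r)\log T}\Big)^{r}.
\end{align*}
This function is entire, $K(0)=1$, and for $z\ne0$,
\begin{align}
\label{Kbound}
K(z)\ll\Big(\frac\delta{|z|}\Big)^{2m+1}\max\big(1,T^{-\Re(z)}\big).
\end{align}

Let $s=\half+\delta+it$ with $T_2\le t\le T_3$, and let $\mathcal R$ be the positively oriented boundary of the rectangle $-1\le\Re(w)\le2$, $T_1\le\Im(w)\le T_4$. Since the zeros are simple, the residue theorem gives
\begin{align}
\label{residue}
\frac1{2\pi i}\int_{\mathcal R}\frac{K(w-s)}{(w-s)\zeta(w)}\dif w
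=\frac1{\zeta(s)}+\sum_{T_1<\gamma<T_4}\frac{K(\rho-s)}{(\rho-s)\zeta'(\rho)} .
\end{align}

We claim that the integral is $O(1)$. For $z=w-s$, the maximum in \eqref{Kbound} equals $1$ on the right side of $\mathcal R$ and is at most $T^{3/2+\delta}=eT^{3/2}$ on the other three. By \eqref{edges}, the integrand is therefore $O(|w-s|^{-2})$ on both vertical sides, where $|w-s|\ge1$. On the horizontal sides we have $|w-s|\gg H$, so by \eqref{good} with $\varepsilon=1/2$ the integrand is $O(T^2H^{-2m})$. This is $O(1)$ because $H^m\ge T^{m\theta}\ge T$, and the claim follows. \newline

We turn to the sum in \eqref{residue}. Here $\Re(\rho-s)=-\delta$ and $\delta^2/|\rho-s|^2=u_\gamma(t)$, so \eqref{Kbound} shows that
\begin{align*}
\frac{K(\rho-s)}{(\rho-s)\zeta'(\rho)}\ll\frac{u_\gamma(t)^{m+1}}{|\delta\zeta'(\rho)|}\le u_\gamma(t)M(t),
\qquad\text{where}\quad
M(t)=\max_{T_1<\gamma<T_4}\frac{u_\gamma(t)^m}{|\delta\zeta'(\rho)|}
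\end{align*}
and an empty maximum is read as $0$. Hence \eqref{residue} implies that
\begin{align*}
\frac1{|\zeta(s)|}\ll1+U(t)M(t)\le\big(1+U(t)\big)\big(1+M(t)\big).
\end{align*}
By Lemma \ref{shift}, the factor $1+U(t)$ disappears when we move from $s$ to $s+\delta$:
\begin{align*}
\frac1{|\zeta(s+\delta)|}\ll\frac1{(1+U(t))|\zeta(s)|}\ll1+M(t).
\end{align*}
We raise this to the power $2|k|=-2k$ and bound the maximum by a sum, obtaining
\begin{align*}
|\zeta(s+\delta)|^{2k}\ll1+M(t)^{2|k|}\le1+\sum_{T_1<\gamma<T_4}|\delta\zeta'(\rho)|^{2k}u_\gamma(t)^{2m|k|}.
\end{align*}
Finally, $u_\gamma(t)^{2m|k|}\le u_\gamma(t)$ because $2m|k|\ge1$. This proves Proposition \ref{pointwise}, and with it Theorem \ref{main}.

\end{document}
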